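\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large A Short Proof of Sharp Nonlocal Poincar\'e Inequalities
and Liminf Lower Bounds on Metric Measure Spaces
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 46E36; Secondary 26D10, 26B30.
\endgraf\emph{Key words and phrases}.
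nonlocal Poincar\'e inequality, nonconvex functional, median,
thresholding, Lipschitz approximation, metric measure space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.7cm}
\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
Let $1\le q\le p<\infty$, and let $(X,\rho,\mu)$ be a doubling metric
measure space supporting a weak $(1,q)$-Poincar\'e inequality.
For complete $X$, Dai, Hyt\"onen, Yang, Yuan and Zhao recently proved
Poincar\'e inequalities in which the gradient energy is replaced by a
nonlocal nonconvex functional, with sharp ranges of the parameter.
Their proof treats one part of the range by curves and the other by an
adaptive refinement of dyadic cubes. In this article, we give one short
argument for the whole range, endpoints included. We subtract from a
median convolution of the function those increments between consecutive
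scales that are known to be small. A telescoping identity then bounds
the slope of the result by the density of the nonlocal energy, and the
Poincar\'e inequality of $X$ finishes the proof. The range of the
parameter is needed only to show that one error term tends to zero.
The same increments also give the liminf lower bounds for Sobolev energy
and total variation, for both negative and positive parameters.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{sec:intro}

First-order calculus on a metric measure space rests on the Poincar\'e
inequality; see \cite{bb11,HK98,HKST}. Dai et al.\ \cite{DHYYZ} recently
showed that the gradient in this inequality can be replaced by nonlocal
functionals that only record the pairs of points at which a difference
quotient exceeds a threshold. They found the sharp ranges of the
parameter and deduced lower bounds for Sobolev energy and total
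variation. The purpose of this article is to give a short proof of these
two theorems.

\subsection{Background}

For $p\in[1,\infty)$, $\gamma\in\mathbb R$, $\lambda\in(0,\infty)$, and a
measurable function $u$ on $E\subset\mathbb R^N$, let
\[
 \Phi_{\lambda,p}^{\gamma}(u;E):=\lambda^p\int_E\int_E
 \mathbf 1_{\{|u(x)-u(y)|>\lambda|x-y|^{1+\gamma}\}}
 |x-y|^{\gamma p-N}\,dx\,dy.
\]
The case $\gamma=-1$ goes back to Nguyen \cite{Nguyen06}, the case
$\gamma=\frac Np$ to Brezis et al.\ \cite{BVY}, and the full family to
Brezis et al.\ \cite{BSVY}. For $\gamma=-1$, Bourgain and Nguyen
\cite{BN06} proved that the limit inferior as $\lambda\to0^+$ controls
the Sobolev energy or the total variation, and Nguyen \cite{Nguyen11}
proved that, on any ball $B$ of radius $r_B$,
\[
 \fint_B\fint_B|u(x)-u(y)|^p\,dx\,dy
 \lesssim\lambda^p+r_B^{p-N}\Phi_{\lambda,p}^{-1}(u;B).
\]
The lower bound was extended to $\gamma>0$ by Gobbino and Picenni
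\cite{GP}, to $\gamma\in[-1,-\frac1p]$ by Nguyen
\cite[Theorem~16]{NguyenSurvey}, and to $\gamma<-1$ by Lin et al.\
\cite{Lin} and Picenni \cite{Picenni}. The Poincar\'e inequality was
extended to $\gamma<-1$ in \cite{Picenni} and to the optimal range
$\gamma\le-\frac1p$ by Dai et al.\ \cite{DYYZ}. The proof in \cite{DYYZ}
is elementary, but it depends on line segments and translations.

On metric measure spaces, Di Marino and Squassina \cite{DMS} and Lahti et
al.\ \cite{LPZ} studied the limit superior of such functionals, and
Hyt\"onen et al.\ \cite{HYYZ} studied their supremum over $\lambda$. The
Poincar\'e inequality and the bound by the limit inferior are due to Dai
et al.\ \cite{DHYYZ}, who thereby solved
\cite[Open Problem~1.8]{DMS}. Theirs is the only earlier proof in this
generality that we know of, and it consists of two separate methods. The
first combines the characterization of Poincar\'e spaces by curves (see
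\cite{CC}) with a one-dimensional stopping-time estimate averaged over
dyadic grids. The second uses an adaptive refinement of dyadic cubes, a
bound for the cost of keeping the partition balanced, a discrete
Poincar\'e inequality, a stopping-time estimate for level sets, and a
summation over dyadic bands of values. Each method covers a part of the
parameter range.

\subsection{Main Results}

Let $(X,\rho)$ be a metric space with at least two points, and let $\mu$
be a Borel measure on $X$. Balls are open. We write
$V(x,r):=\mu(B(x,r))$ and $V(x,y):=V(x,\rho(x,y))$. The space is
\emph{doubling} if
\[
 0<V(x,2r)\le C_DV(x,r)<\infty
\]
for all $x\in X$ and $r\in(0,\infty)$. Positive numbers $D$ and $d$ are
an \emph{upper dimension} and a \emph{lower dimension}, respectively, if
there are positive constants $C_{\rm u}$ and $c_d$ such that, for all
$x\in X$,
\begin{align}
 V(x,t)&\le C_{\rm u}(t/s)^DV(x,s),\qquad 0<s\le t<\infty,
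 \label{eq:upper}\\
 V(x,t)&\ge c_d(t/s)^dV(x,s),\qquad 0<s\le t<\tfrac13\diam X.
 \label{eq:lower}
\end{align}
A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\eta g\,ds$ for every nonconstant rectifiable curve
$\eta$ with endpoints $x$ and $y$. The space supports a \emph{weak
$(1,q)$-Poincar\'e inequality} if there are $C_P\in(0,\infty)$ and
$\Lambda_P\in[1,\infty)$ such that
\begin{equation}\label{eq:PI}
 \fint_B|u-u_B|\,d\mu
 \le C_Pr_B\left(\fint_{\Lambda_PB}g^q\,d\mu\right)^{\frac1q}
\end{equation}
whenever $B$ is a ball and $g$ is an upper gradient of
$u\in L^1_{\rm loc}(\mu)$. Here $u_B:=\fint_Bu\,d\mu$ is the mean of $u$
on $B$. Every doubling space satisfying \eqref{eq:PI} has an upper and a
lower dimension; see \cite[Chapters~3 and~4]{bb11}. As in \cite{DHYYZ},
the \emph{geometric constants} of $X$ are $C_D$, $q$, $C_P$, $\Lambda_P$,
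$D$, $C_{\rm u}$, $d$, and $c_d$.

For $\phi\in\{\rho,V\}$, a measurable set $E\subset X$, and a measurable
function $f:X\to\mathbb R$, the functionals of \cite{DHYYZ} are
\begin{equation}\label{eq:energy}
 \mathcal E^\phi_{\lambda,\gamma,p}(f;E):=\lambda^p\int_E\int_E
 \mathbf 1_{\{|f(x)-f(y)|>\lambda\rho(x,y)\phi(x,y)^\gamma\}}
 \frac{\phi(x,y)^{\gamma p}}{V(x,y)}\,d\mu(y)\,d\mu(x),
\end{equation}
with the integrand equal to zero when $x=y$. For a ball $B$, put
$\phi(B):=r_B$ if $\phi=\rho$ and $\phi(B):=\mu(B)$ if $\phi=V$.

\begin{theorem}\label{thm:NPI}
Let $1\le q\le p<\infty$. Suppose that $(X,\rho,\mu)$ is doubling,
supports a weak $(1,q)$-Poincar\'e inequality, and has lower dimension
$d$ and upper dimension $D$. Assume that
\begin{equation}\label{eq:range}
 \phi=\rho\ \text{ and }\ \gamma\le-\frac{\min\{q,D\}}p,
 \qquad\text{or}\qquad
 \phi=V\ \text{ and }\ \gamma\le-\frac q{p\max\{q,d\}}.
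\end{equation}
Put $\Lambda:=11\Lambda_P$. Then, for every measurable
$f:X\to\mathbb R$, every $\lambda\in(0,\infty)$, and every ball $B$ of
radius $r\in(0,\diam X)$,
\begin{equation}\label{eq:NPI}
 \fint_B\fint_B|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)
 \le C\lambda^pr^p\phi(B)^{\gamma p}
 +C\frac{r^p}{\mu(B)}\mathcal E^\phi_{\lambda,\gamma,p}(f;\Lambda B),
\end{equation}
where $C$ depends only on $p$, $\gamma$, and the geometric constants.
\end{theorem}

\begin{remark}\label{rem:NPI}
\begin{enumerate}[(i)]
\item This is \cite[Theorem~1.1]{DHYYZ}, where $X$ is also assumed to be
complete and $\Lambda$ is not specified. The examples in
\cite[Section~5]{DHYYZ} show that \eqref{eq:range} is sharp over the
class of spaces with given $q$, $d$, and $D$. We do not repeat them.

\item Our proof uses \eqref{eq:range} only through the fact that
$\gamma<0$ and
\begin{equation}\label{eq:condition}
 \liminf_{s\to0^+}\,\inf_{x\in E}\,
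 \phi(B(x,s))^{\gamma p}\max\{s^q,V(x,s)\}>0
 \quad\text{for every bounded }E\subset X.
\end{equation}
Thus \eqref{eq:NPI} holds for every negative $\gamma$ satisfying
\eqref{eq:condition}, and $C$ does not depend on the size of this limit
inferior. On a particular space this may give a larger range. For the
flat cylinder $\mathbb R\times\mathbb S^1$ and $\phi=V$, we have $q=1$
and necessarily $d\le1$, so \eqref{eq:range} reads $\gamma\le-\frac1p$.
Since $V(x,s)=\pi s^2$ for small $s$, condition \eqref{eq:condition}
holds for all $\gamma\le-\frac1{2p}$.
\end{enumerate}
\end{remark}

To state the lower bounds, let $f\in L^1_{\rm loc}(\mu)$. A measurable
function $g\ge0$ is a \emph{Haj\l asz gradient} of $f$ if
\begin{equation}\label{eq:Hajlasz}
 |f(x)-f(y)|\le\rho(x,y)[g(x)+g(y)]
\end{equation}
for all $x$ and $y$ outside a null set. For $p\in(1,\infty)$, let
$\mathcal E_p(f;X)$ be the infimum of $\int_Xg^p\,d\mu$ over all such
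$g$. For $p=1$, let
\[
 \mathcal E_1(f;X):=|Df|(X)
 :=\inf_{\{f_j\}}\liminf_{j\to\infty}\int_X\lip f_j\,d\mu,
\]
where the $f_j$ are locally Lipschitz, $f_j\to f$ in
$L^1_{\rm loc}(\mu)$, and
$\lip u(x):=\liminf_{s\to0^+}s^{-1}\sup_{B(x,s)}|u-u(x)|$. The finiteness
of $\mathcal E_p(f;X)$ means that $f\in\dot M^{1,p}(\mu)$ if $p>1$ and
that $f\in\dot{\rm BV}(\mu)$ if $p=1$. The symbol $\lambda\to L_\gamma$
stands for $\lambda\to0^+$ if $\gamma<0$ and for $\lambda\to\infty$ if
$\gamma>0$.

\begin{theorem}\label{thm:liminf}
Let $p$, $q$, and $(X,\rho,\mu)$ be as in Theorem~\ref{thm:NPI}, with $X$
complete, and let $\phi\in\{\rho,V\}$. Assume that \eqref{eq:range} holds
or that $\gamma\in(0,\infty)$. Then every $f\in L^1_{\rm loc}(\mu)$
satisfies
\[
 \mathcal E_p(f;X)\le C\liminf_{\lambda\to L_\gamma}
 \mathcal E^\phi_{\lambda,\gamma,p}(f;X),
\]
where $C$ depends only on $p$, $\gamma$, and the geometric constants. In
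particular, if the right-hand side is finite, then
$f\in\dot M^{1,p}(\mu)$ for $p>1$ and $f\in\dot{\rm BV}(\mu)$ for $p=1$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.3]{DHYYZ}. For negative $\gamma$, one may again
replace \eqref{eq:range} by \eqref{eq:condition}. Completeness is needed
only when $q=p>1$. In that case we use, as \cite{DHYYZ} does, the
self-improvement of the Poincar\'e inequality due to Keith and Zhong
\cite{KZ}.
\end{remark}

We now describe the proof of Theorem~\ref{thm:NPI}. Take $\lambda=1$ and
$f$ bounded, and write the energy as $\int G^p\,d\mu$, where $G^p$ is the
inner integral in \eqref{eq:energy}. Let $v_k$ be a smoothing of $f$ at
the scale $r_k:=2^{-k}r$ built from medians. The number
$a_k(x):=\phi(B(x,r_k))^\gamma$ is the slope that the functional
tolerates at this scale. Near the set $F_k:=\{G\le ca_k\}$, both $v_k$
and $v_{k+1}$ have slope $O(a_k)$, and they differ by $O(r_ka_k)$. We cut
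off $v_{k+1}-v_k$ to a neighborhood of $F_k$, call the result $e_k$, and
put
\[
 u_n:=v_n-\sum_{k<n}e_k.
\]
For $\gamma<0$, the numbers $a_k$ grow geometrically and the sets $F_k$
increase. If $F_j$ is the first of them to contain $x$, then the terms
with $k\ge j$ telescope, so $u_n=u_j$ near $x$ for all $n\ge j$. The
slope of $u_n$ at $x$ is therefore at most a multiple of
\[
 a_0(x)+\cdots+a_j(x)\lesssim a_j(x)\lesssim a_0(x)+G(x).
\]
It remains to apply \eqref{eq:PI} to $u_n$ and to let $n\to\infty$.

The main difficulty with \eqref{eq:energy} is that it does not see by how
much a threshold is exceeded. The construction above avoids it, because
the large increments are never estimated. The index $j$ may also vary
arbitrarily from point to point, so neighboring scales need not be
balanced. For $\gamma>0$, we use $v_0+\sum_{k<n}e_k$ instead.

Several ingredients come from earlier work. The density $G$ is taken from
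\cite[Section~2.3]{DHYYZ}, and our Lemma~\ref{lem:median} is a version
for medians of \cite[Lemma~2.7]{DHYYZ}. Medians also play a central role
in \cite[Section~4]{DHYYZ}, and the functions $v_k$ are discrete median
convolutions as in Heikkinen et al.\ \cite{HKT}. Reducing to bounded
functions and removing a remainder by the finiteness of the energy is an
idea from \cite{DYYZ}, where it is credited to R.~L.~Frank. Splitting a
multiscale expansion into small and large terms is familiar from wavelet
thresholding; see \cite{DJ} and, for distances in function spaces,
\cite{SS}. Working on the sublevel sets of a majorant is in the spirit of
Lipschitz truncation \cite{AF}. The passage from local inequalities to
Theorem~\ref{thm:liminf} follows \cite[Section~3.2]{DHYYZ} and
\cite{HytKorte}. Our contribution is the construction of $u_n$ and its
slope estimate, Proposition~\ref{prop:approx}, which replaces both
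methods of \cite{DHYYZ}.

The article is arranged as follows. Section~\ref{sec:prelim} contains two
routine estimates for locally Lipschitz functions. In
Section~\ref{sec:threshold}, we construct the functions $u_n$ and prove
Theorem~\ref{thm:NPI}. Theorem~\ref{thm:liminf} is deduced in
Section~\ref{sec:liminf}.

Finally, we fix some notation. We put $\mathbb Z_+:=\{0,1,\ldots\}$,
$t_+:=\max\{t,0\}$, $\tau B(x,r):=B(x,\tau r)$, and
$\dist(x,\emptyset):=\infty$. Empty sums are zero. A positive constant is
\emph{structural} if it depends only on $p$, $\gamma$, and the geometric
constants. We write $\alpha\lesssim\beta$ or $\beta\gtrsim\alpha$ if
$\alpha\le C\beta$ with a structural $C$, and $\alpha\sim\beta$ if
$\alpha\lesssim\beta\lesssim\alpha$.

\section{Estimates for Locally Lipschitz Functions}\label{sec:prelim}

Subsection~\ref{subsec:convolution} gives the basic bound for discrete
convolutions, and Subsection~\ref{subsec:limit} gives a form of the
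Poincar\'e inequality that allows a vanishing error.

From now on, $p$, $q$, and $(X,\rho,\mu)$ are as in
Theorem~\ref{thm:NPI}. By \eqref{eq:upper}, by \eqref{eq:lower} for the
radii $s/3$ and $t/3$, and by doubling,
\begin{equation}\label{eq:growth}
 \left(\frac st\right)^D\lesssim\frac{V(x,s)}{V(x,t)}
 \lesssim\left(\frac st\right)^d,
 \qquad x\in X,\quad 0<s\le t<\diam X.
\end{equation}
In particular, $X$ has no isolated points. For a locally Lipschitz
function $u$, let
\[
 \Lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\rho(x,y)}.
\]
This quantity depends only on the values of $u$ near $x$. It is
subadditive in $u$, and $\Lip(uv)\le|u|\Lip v+|v|\Lip u$. Moreover,
$\lip u\le\Lip u$, and $\Lip u$ is an upper gradient of $u$; see
\cite[Lemma~6.2.6]{HKST}. We use \eqref{eq:PI} only with $g=\Lip u$.

\subsection{Discrete Convolutions}\label{subsec:convolution}

For each $s\in(0,\infty)$, fix a maximal $s$-separated set
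$Z_s\subset X$. The balls $B(z,s)$, $z\in Z_s$, cover $X$. By doubling,
the number of points of $Z_s$ in a ball of radius $\tau s$ is bounded in
terms of $\tau$ and $C_D$. For $z\in Z_s$, define
\[
 \varphi_{s,z}:=\frac{(2-\rho(\cdot,z)/s)_+}
 {\sum_{w\in Z_s}(2-\rho(\cdot,w)/s)_+}.
\]
The denominator is at least $1$ and has boundedly many nonzero terms on
any ball of radius $s$. Hence the functions $\varphi_{s,z}$ are locally
Lipschitz with $\Lip\varphi_{s,z}\lesssim s^{-1}$. They are nonnegative,
their sum is $1$, and $\varphi_{s,z}=0$ outside $B(z,2s)$.

\begin{lemma}\label{lem:convolution}
Let $v:=\sum_{z\in Z_s}b_z\varphi_{s,z}$ with real coefficients $b_z$.
Then $v$ is locally Lipschitz and, for any $y\in X$ and $b\in\mathbb R$,
\[
 |v(y)-b|+s\Lip v(y)\lesssim\max_{z\in Z_s\cap B(y,3s)}|b_z-b|.
\]
\end{lemma}

\begin{proof}
On $B(y,s)$, we have
$v-b=\sum_{z\in Z_s\cap B(y,3s)}(b_z-b)\varphi_{s,z}$, and this sum has
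boundedly many terms.
\end{proof}

\subsection{A Poincar\'e Inequality with a Vanishing Error}
\label{subsec:limit}

The next lemma follows from the usual telescoping argument; compare
\cite{HajKos}. Its error term is required to vanish only in $L^q$.

\begin{lemma}\label{lem:limit}
Let $B$ be a ball of radius $r$, let $U:=3\Lambda_PB$, and let
$f:X\to\mathbb R$ be measurable. Let $H\in L^p(U)$ and $h_n\in L^q(U)$ be
nonnegative, with $\|h_n\|_{L^q(U)}\to0$. Suppose that there are locally
Lipschitz functions $u_n$ on $X$ such that, almost everywhere on $U$,
\[
 \Lip u_n\lesssim H+h_n
 \quad\text{and}\quad
 \limsup_{n\to\infty}|f-u_n|\lesssim rH.
\]
Then
\[
 \fint_B\fint_B|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)
 \lesssim\frac{r^p}{\mu(B)}\int_UH^p\,d\mu.
\]
\end{lemma}

\begin{proof}
For $x\in B$ and $k\in\mathbb Z_+$, let $B_k(x):=B(x,2^{1-k}r)$. Then
$B\subset B_0(x)\subset3B$ and $\Lambda_PB_k(x)\subset U$. For a
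measurable $g\ge0$ on $U$, put
\[
 Ig(x):=\sum_{k=0}^\infty2^{-k}
 \left(\fint_{\Lambda_PB_k(x)}g^q\,d\mu\right)^{\frac1q},
 \qquad x\in B.
\]
The operator $I$ is monotone and sublinear. If $u$ is locally Lipschitz
and $x\in B$, then $u_{B_k(x)}\to u(x)$. Telescoping, doubling, and
\eqref{eq:PI} therefore give
\begin{equation}\label{eq:telescope}
 |u(x)-u_B|\lesssim\sum_{k=0}^\infty\fint_{B_k(x)}|u-u_{B_k(x)}|\,d\mu
 \lesssim rI(\Lip u)(x).
\end{equation}
Let $\sigma\in\{q,p\}$ and $t\in(0,2\Lambda_Pr]$. By H\"older's
inequality, Tonelli's theorem, and doubling,
\[
 \int_B\left(\fint_{B(x,t)}g^q\,d\mu\right)^{\frac\sigma q}d\mu(x)
 \le\int_Ug(y)^\sigma\int_{B(y,t)}\frac{d\mu(x)}{V(x,t)}\,d\mu(y)
 \le C_D\int_Ug^\sigma\,d\mu.
\]
Minkowski's inequality now yields
\begin{equation}\label{eq:I-bound}
 \|Ig\|_{L^\sigma(B)}\lesssim\|g\|_{L^\sigma(U)},
 \qquad\sigma\in\{q,p\}.
\end{equation}
Thus $Ih_n\to0$ in $L^q(B)$, and hence almost everywhere on $B$ along a
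subsequence. Apply \eqref{eq:telescope} to $u_n$ at two points and pass
to the limit along this subsequence. For almost all $x,y\in B$, we obtain
\[
 |f(x)-f(y)|\lesssim r\left[H(x)+IH(x)+H(y)+IH(y)\right].
\]
To conclude, take the $p$-th power, average over $B\times B$, and use
\eqref{eq:I-bound} with $\sigma=p$.
\end{proof}

\section{The Thresholding Method}\label{sec:threshold}

The aim of this section is Proposition~\ref{prop:approx}, which supplies
the functions required in Lemma~\ref{lem:limit}. We estimate the small
increments in Subsection~\ref{subsec:median}, prove the proposition in
Subsection~\ref{subsec:approx}, and deduce Theorem~\ref{thm:NPI} in
Subsection~\ref{subsec:NPI}.

Fix $\phi\in\{\rho,V\}$, $\gamma\ne0$, and a ball $B$ of radius
$r\in(0,\diam X)$. Let
\[
 U:=3\Lambda_PB,\qquad W:=4\Lambda_PB,\qquad\Lambda:=11\Lambda_P.
\]
Until the end of Subsection~\ref{subsec:approx}, $f$ is a measurable
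function with $|f|\le M<\infty$ on $X$ and
$\mathcal E^\phi_{1,\gamma,p}(f;\Lambda B)<\infty$. Define
\begin{equation}\label{eq:G}
 G(x):=\left[\int_{\Lambda B}
 \mathbf 1_{\{|f(x)-f(y)|>\rho(x,y)\phi(x,y)^\gamma\}}
 \frac{\phi(x,y)^{\gamma p}}{V(x,y)}\,d\mu(y)\right]^{\frac1p},
\end{equation}
so that
\begin{equation}\label{eq:G-mass}
 \int_WG^p\,d\mu\le\mathcal E^\phi_{1,\gamma,p}(f;\Lambda B)<\infty.
\end{equation}

\begin{proposition}\label{prop:approx}
Assume one of the following:
\begin{enumerate}[{\rm (i)}]
\item $\gamma<0$, condition \eqref{eq:condition} holds, and
$H:=\phi(B)^\gamma+G$;
\item $\gamma>0$, $M\le r\phi(B)^\gamma$, and $H:=G$.
\end{enumerate}
Then there are locally Lipschitz functions $u_n$ on $X$ and functions
$h_n\ge0$ with $\|h_n\|_{L^q(U)}\to0$ such that, almost everywhere on
$U$,
\begin{equation}\label{eq:approx}
 \Lip u_n\lesssim H+h_n
 \quad\text{and}\quad
 \limsup_{n\to\infty}|f-u_n|\lesssim rH.
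\end{equation}
The implicit constants are structural; in particular, they do not depend
on $M$.
\end{proposition}

\subsection{Pointwise Estimates for Median Convolutions}
\label{subsec:median}

For $k\in\mathbb Z_+$ and $x\in X$, let
\[
 r_k:=2^{-k}r\quad\text{and}\quad a_k(x):=\phi(B(x,r_k))^\gamma.
\]
By doubling,
\begin{equation}\label{eq:a-compare}
 a_{k+1}(x)\sim a_k(x)\sim a_k(y)\ \text{ if }\rho(x,y)\le3r_k,
 \qquad a_0\sim\phi(B)^\gamma\ \text{ on }W.
\end{equation}
By \eqref{eq:growth}, we have
$\phi(B(x,r_j))\lesssim2^{-(j-k)\min\{1,d\}}\phi(B(x,r_k))$ for $j\ge k$.
Consequently,
\begin{align}
 a_k\uparrow\infty\quad\text{and}\quad
 \sum_{k=0}^ja_k\lesssim a_j&\qquad\text{if }\gamma<0,
 \label{eq:sum-negative}\\
 a_k\downarrow0\ \text{uniformly on }W\quad\text{and}\quad
 \sum_{k=j}^\infty a_k\lesssim a_j&\qquad\text{if }\gamma>0.
 \label{eq:sum-positive}
\end{align}

For each ball $B'$, fix a \emph{median} $m(B')\in[-M,M]$ of $f$ on $B'$.
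This means that $B'\cap\{f\ge m(B')\}$ and $B'\cap\{f\le m(B')\}$ both
have measure at least $\frac12\mu(B')$. The following lemma is the only
step of the construction that uses the formula \eqref{eq:G}.

\begin{lemma}\label{lem:median}
There is a structural constant $c$ with the following property. If
$x\in W$, $k\in\mathbb Z_+$, and $G(x)\le ca_k(x)$, then, for any
$l\in\{k,k+1\}$ and $z\in B(x,6r_k)$,
\[
 |f(x)-m(B(z,r_l))|\lesssim r_ka_k(x).
\]
\end{lemma}

\begin{proof}
Let $B':=B(z,r_l)$. Then $B'\subset B(x,7r_k)\subset\Lambda B$, and
$\mu(B')\sim V(x,r_k)$ by doubling. By \eqref{eq:growth}, there is a
structural $\varepsilon\in(0,1)$ such that
$V(x,\varepsilon r_k)\le\frac14\mu(B')$. By the definition of a median,
the set
\[
 Y:=\left\{y\in B'\setminus B(x,\varepsilon r_k):
 |f(x)-f(y)|\ge|f(x)-m(B')|\right\}
\]
has measure at least $\frac14\mu(B')$. Every $y\in Y$ satisfies
$\varepsilon r_k\le\rho(x,y)<7r_k$. Hence, for some structural $A$ and
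all $y\in Y$,
\[
 \rho(x,y)\phi(x,y)^\gamma\le Ar_ka_k(x)
 \quad\text{and}\quad
 \frac{\phi(x,y)^{\gamma p}}{V(x,y)}\ge\frac{a_k(x)^p}{A\mu(B')}.
\]
If $|f(x)-m(B')|>Ar_ka_k(x)$, then the indicator in \eqref{eq:G} equals
$1$ on $Y$, and so $G(x)^p\ge a_k(x)^p/(4A)$. The choice
$c:=(8A)^{-1/p}$ rules this out.
\end{proof}

With this $c$, define, for $k\in\mathbb Z_+$,
\begin{align*}
 F_k&:=\{x\in W:G(x)\le ca_k(x)\},
 &\chi_k&:=\min\left\{1,\left(2-\frac{\dist(\cdot,F_k)}{r_k}\right)_+\right\},\\
 v_k&:=\sum_{z\in Z_{r_k}}m(B(z,r_k))\,\varphi_{r_k,z},
 &e_k&:=\chi_k\,(v_{k+1}-v_k).
\end{align*}
The functions $v_k$ and $e_k$ are locally Lipschitz on $X$, and
\begin{equation}\label{eq:locality}
 e_k=v_{k+1}-v_k\ \text{ on }B(x,r_k)\quad\text{whenever }x\in F_k.
\end{equation}

\begin{lemma}\label{lem:increments}
For any $k\in\mathbb Z_+$, the following estimates hold.
\begin{enumerate}[{\rm (i)}]
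\item If $x\in F_k$, $y\in B(x,3r_k)$, and $l\in\{k,k+1\}$, then
\[
 |v_l(y)-f(x)|+r_k\Lip v_l(y)\lesssim r_ka_k(y).
\]
\item $|e_k|+r_k\Lip e_k\lesssim r_ka_k$ on $X$.
\item $|v_k|+r_k\Lip v_k\lesssim M$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $B(y,3r_l)\subset B(x,6r_k)$. The estimate thus follows
from Lemma~\ref{lem:convolution} with $b=f(x)$, Lemma~\ref{lem:median},
and \eqref{eq:a-compare}.

For (ii), let $y\in X$. If $\dist(y,F_k)\ge3r_k$, then $e_k$ vanishes
near $y$. Otherwise, (i) applies with some $x\in F_k$. It gives
$|v_{k+1}(y)-v_k(y)|\lesssim r_ka_k(y)$ and
$\Lip(v_{k+1}-v_k)(y)\lesssim a_k(y)$. Since $0\le\chi_k\le1$ and
$\Lip\chi_k\le r_k^{-1}$, the product rule gives (ii).

Part (iii) is Lemma~\ref{lem:convolution} with $b=0$.
\end{proof}

\subsection{Lipschitz Approximations}\label{subsec:approx}

For negative $\gamma$, the error $h_n$ will be supported on
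\[
 S_n:=\{x\in U:\dist(x,F_n)\ge r_n\},
\]
where we must use the crude bound in Lemma~\ref{lem:increments}(iii).
Condition \eqref{eq:condition} enters only in the next lemma.

\begin{lemma}\label{lem:exceptional}
If $\gamma<0$ and \eqref{eq:condition} holds, then
$r_n^{-q}\mu(S_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum-negative}, the sets $F_n$ increase to
$W\cap\{G<\infty\}$. Hence \eqref{eq:G-mass} and dominated convergence
give
\[
 \delta_n:=\int_{W\setminus F_n}a_n^p\,d\mu
 \le c^{-p}\int_{W\setminus F_n}G^p\,d\mu\longrightarrow0.
\]
If $x\in S_n$, then $B(x,r_n)\subset W\setminus F_n$, and so
$a_n(x)^pV(x,r_n)\lesssim\delta_n$ by \eqref{eq:a-compare}. On the other
hand, \eqref{eq:condition} provides $\kappa>0$ such that, for all large
$n$ and all $x\in U$,
\[
 \max\left\{a_n(x)^pr_n^q,\ a_n(x)^pV(x,r_n)\right\}\ge\kappa.
\]
For large $n$, the second entry is less than $\kappa$ at every point of
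$S_n$. Thus $a_n^p\ge\kappa r_n^{-q}$ on $S_n$, and integration gives
$\kappa r_n^{-q}\mu(S_n)\le\delta_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We begin with case (i). Define
\[
 u_n:=v_n-\sum_{k=0}^{n-1}e_k
 \quad\text{and}\quad
 h_n:=\frac M{r_n}\mathbf 1_{S_n}.
\]
By Lemma~\ref{lem:exceptional}, $\|h_n\|_{L^q(U)}\to0$. Fix $x\in U$ with
$G(x)<\infty$, and let $j$ be the least index with $x\in F_j$. Either
$j=0$ or $ca_{j-1}(x)<G(x)$. In both cases, \eqref{eq:sum-negative} and
\eqref{eq:a-compare} give
\begin{equation}\label{eq:stopping}
 \sum_{k=0}^ja_k(x)\lesssim a_j(x)\lesssim H(x).
\end{equation}

Suppose that $n\ge j$. Since $x\in F_k$ for all $k\ge j$, it follows from
\eqref{eq:locality} that $\sum_{k=j}^{n-1}e_k=v_n-v_j$ on $B(x,r_n)$.
Therefore,
\[
 u_n=v_j-\sum_{k=0}^{j-1}e_k\quad\text{on }B(x,r_n).
\]
By Lemma~\ref{lem:increments}(i) with $y=x$ and $k=l=j$, by
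Lemma~\ref{lem:increments}(ii), and by $r_k\le r$,
\[
 \frac{|f(x)-u_n(x)|}r+\Lip u_n(x)
 \lesssim\sum_{k=0}^ja_k(x)\lesssim H(x).
\]
This proves the second estimate in \eqref{eq:approx}, and the first one
for $n\ge j$.

Suppose that $n<j$. If $x\notin S_n$, then $\Lip v_n(x)\lesssim a_n(x)$
by Lemma~\ref{lem:increments}(i). If $x\in S_n$, then
$\Lip v_n(x)\lesssim h_n(x)$ by Lemma~\ref{lem:increments}(iii). Together
with Lemma~\ref{lem:increments}(ii) and \eqref{eq:stopping}, this yields
\[
 \Lip u_n(x)\lesssim h_n(x)+\sum_{k=0}^na_k(x)\lesssim h_n(x)+H(x),
\]
which settles case (i).

In case (ii), define instead
\[
 u_n:=v_0+\sum_{k=0}^{n-1}e_k\quad\text{and}\quad h_n:=a_n.
\]
By \eqref{eq:sum-positive}, $h_n\to0$ uniformly on $U$. Fix $x\in U$ and
$n$. Let $j$ be the least index $k<n$ with $x\notin F_k$, and let $j:=n$
if there is no such index. Then $a_j(x)\lesssim G(x)+a_n(x)$. By
\eqref{eq:locality},
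\[
 u_n=v_j+\sum_{k=j}^{n-1}e_k\quad\text{on }B(x,r_n).
\]
Moreover, $r^{-1}|f(x)-v_j(x)|+\Lip v_j(x)\lesssim a_j(x)$. For $j\ge1$,
this follows from Lemma~\ref{lem:increments}(i) and
\eqref{eq:a-compare}, because $x\in F_{j-1}$. For $j=0$, it follows from
Lemma~\ref{lem:increments}(iii), because
$M\le r\phi(B)^\gamma\lesssim ra_0(x)$. Using
Lemma~\ref{lem:increments}(ii) and \eqref{eq:sum-positive}, we conclude
that
\[
 \frac{|f(x)-u_n(x)|}r+\Lip u_n(x)
 \lesssim\sum_{k=j}^\infty a_k(x)\lesssim a_j(x)\lesssim G(x)+h_n(x).
\]
This gives both estimates in \eqref{eq:approx}.
\end{proof}

\subsection{Poincar\'e Inequalities}\label{subsec:NPI}

We now remove the normalizations. It is immediate from \eqref{eq:energy}
that, for any measurable $f$ and its truncations
$f^{(M)}:=\max\{-M,\min\{f,M\}\}$,
\begin{equation}\label{eq:scaling}
 \mathcal E^\phi_{\lambda,\gamma,p}(f;E)
 =\lambda^p\mathcal E^\phi_{1,\gamma,p}(f/\lambda;E)
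 \quad\text{and}\quad
 \mathcal E^\phi_{\lambda,\gamma,p}(f^{(M)};E)
 \le\mathcal E^\phi_{\lambda,\gamma,p}(f;E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:NPI}]
We first check that \eqref{eq:range} implies \eqref{eq:condition}. Let
$E\subset X$ be bounded. By \eqref{eq:growth} and doubling, there is
$C_E\ge1$ such that $C_E^{-1}s^D\le V(x,s)\le C_Es^d$ for all $x\in E$
and all sufficiently small $s\in(0,1)$. Assumption \eqref{eq:range} says
precisely that one of the following four cases occurs:
\[
\begin{array}{lll}
 \phi=\rho,&\gamma p\le-q,
 &\text{and then }\ s^{\gamma p}\,s^q\ge1;\\[3pt]
 \phi=\rho,&\gamma p\le-D,
 &\text{and then }\ s^{\gamma p}\,V(x,s)\ge C_E^{-1};\\[3pt]
 \phi=V,&\gamma p\le-q/d,
 &\text{and then }\ V(x,s)^{\gamma p}\,s^q\ge C_E^{\gamma p};\\[3pt]
 \phi=V,&\gamma p\le-1,
 &\text{and then }\ V(x,s)^{\gamma p}\,V(x,s)\ge C_E^{\gamma p+1}.
\end{array}
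\]
In each case, \eqref{eq:condition} holds.

To prove \eqref{eq:NPI}, we may assume that its right-hand side is
finite. By \eqref{eq:scaling} and Fatou's lemma as $M\to\infty$, we may
also assume that $\lambda=1$ and that $f$ is bounded.
Proposition~\ref{prop:approx}(i), Lemma~\ref{lem:limit}, and
\eqref{eq:G-mass} then give
\begin{align*}
 \fint_B\fint_B|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)
 &\lesssim\frac{r^p}{\mu(B)}\int_U\left[\phi(B)^\gamma+G\right]^pd\mu\\
 &\lesssim r^p\phi(B)^{\gamma p}
 +\frac{r^p}{\mu(B)}\mathcal E^\phi_{1,\gamma,p}(f;\Lambda B),
\end{align*}
and Theorem~\ref{thm:NPI} is proved.
\end{proof}

For positive parameters, we obtain an inequality without the additive
term for sufficiently small functions; compare
\cite[Lemma~3.1(ii)]{DHYYZ}.

\begin{corollary}\label{cor:positive}
Let $\gamma,\lambda\in(0,\infty)$, and let $B$ be a ball of radius
$r\in(0,\diam X)$. If $f$ is measurable and
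$|f|\le\lambda r\phi(B)^\gamma$ on $X$, then
\[
 \fint_B\fint_B|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)
 \lesssim\frac{r^p}{\mu(B)}
 \mathcal E^\phi_{\lambda,\gamma,p}(f;\Lambda B).
\]
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite and, by
\eqref{eq:scaling}, that $\lambda=1$. Now combine
Proposition~\ref{prop:approx}(ii), Lemma~\ref{lem:limit}, and
\eqref{eq:G-mass}.
\end{proof}

\section{Asymptotic Lower Bounds}\label{sec:liminf}

This section derives Theorem~\ref{thm:liminf} from Theorem~\ref{thm:NPI}
and Corollary~\ref{cor:positive}. The argument is essentially that of
\cite[Section~3.2]{DHYYZ}, and we include it for completeness.

For $p>1$, we need two known facts. The first is that the
Hardy--Littlewood maximal operator $\mathcal M$ of a doubling measure is
bounded on $L^\sigma(\mu)$ for every $\sigma\in(1,\infty)$; see
\cite[Chapter~3]{HKST}. The second is the theorem of Keith and Zhong
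\cite[Theorem~1.0.1]{KZ}; see also \cite[Chapter~12]{HKST}. It states
that a complete doubling space supporting a weak $(1,p)$-Poincar\'e
inequality with $p\in(1,\infty)$ supports a weak $(1,\theta)$-Poincar\'e
inequality for some $\theta\in[1,p)$. Here $\theta$ and the new constants
depend only on $p$ and the doubling and Poincar\'e constants.

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
Denote the limit inferior in the theorem by $K$, and assume that
$K<\infty$. Choose $\lambda_j\to L_\gamma$ with
$\mathcal E^\phi_{\lambda_j,\gamma,p}(f;X)\to K$. We claim that every
ball $B$ with $r_B<\diam X$ satisfies
\begin{equation}\label{eq:local}
 \int_B|f-f_B|^p\,d\mu\lesssim r_B^p\liminf_{j\to\infty}
 \mathcal E^\phi_{\lambda_j,\gamma,p}(f;\Lambda B).
\end{equation}
By Jensen's inequality, the left-hand side is at most $\mu(B)$ times the
double average in \eqref{eq:NPI}. For $\gamma<0$, the claim thus follows
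from Theorem~\ref{thm:NPI}, since $\lambda_j\to0^+$. For $\gamma>0$, fix
$M\in(0,\infty)$. Since $\lambda_j\to\infty$,
Corollary~\ref{cor:positive} applies to $f^{(M)}$ with
$\lambda=\lambda_j$ for all large $j$. Use \eqref{eq:scaling}, let
$j\to\infty$, and then let $M\to\infty$ by Fatou's lemma. This proves
\eqref{eq:local}.

For $s\in(0,\frac15\diam X)$, let
\[
 f_s:=\sum_{z\in Z_s}f_{B(z,s)}\,\varphi_{s,z},
\]
and write $B_z:=B(z,5s)$ for $z\in Z_s$. If $y\in B(z,s)$ and
$w\in Z_s\cap B(y,3s)$, then $B(w,s)\subset B_z$, and the two balls have
comparable measures. Lemma~\ref{lem:convolution} with $b=f_{B_z}$
therefore gives
\[
 |f_s-f_{B_z}|+s\Lip f_s\lesssim\fint_{B_z}|f-f_{B_z}|\,d\mu
 \quad\text{on }B(z,s).
\]
The balls $B(z,s)$ cover $X$, and the balls $\Lambda B_z$ have bounded
overlap. By Jensen's inequality, \eqref{eq:local}, and Fatou's lemma for
sums, we obtain
\begin{align}\label{eq:global}
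 \int_X\left[s^{-p}|f-f_s|^p+(\Lip f_s)^p\right]d\mu
 &\lesssim s^{-p}\sum_{z\in Z_s}\int_{B_z}|f-f_{B_z}|^p\,d\mu\notag\\
 &\lesssim\liminf_{j\to\infty}\sum_{z\in Z_s}
 \mathcal E^\phi_{\lambda_j,\gamma,p}(f;\Lambda B_z)\lesssim K.
\end{align}
In particular, $\|f-f_s\|_{L^p(\mu)}\to0$ as $s\to0^+$. If $p=1$, then
\eqref{eq:global} and $\lip f_s\le\Lip f_s$ give $|Df|(X)\lesssim K$, as
required.

Let $p>1$. Then $X$ supports a weak $(1,\theta)$-Poincar\'e inequality
for some structural $\theta\in[1,p)$: take $\theta:=q$ if $q<p$, and use
the theorem of Keith and Zhong if $q=p$. For distinct $x,y\in X$, apply
\eqref{eq:telescope}, with $\theta$ in place of $q$, to $f_s$ on the ball
$B(x,2\rho(x,y))$ at both $x$ and $y$. It follows that, for some
structural $C$,
\[
 g_s:=C\left[\mathcal M\left((\Lip f_s)^\theta\right)\right]^{\frac1\theta}
\]
is a Haj\l asz gradient of $f_s$. By the maximal inequality in
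$L^{p/\theta}(\mu)$ and \eqref{eq:global}, we have
$\|g_s\|_{L^p(\mu)}^p\lesssim K$.

Choose $s_n\to0^+$ such that $f_{s_n}\to f$ almost everywhere and
$g_{s_n}$ converges weakly in $L^p(\mu)$ to some $g$. Then
$\|g\|_{L^p(\mu)}^p\lesssim K$. By Mazur's lemma, there are finite convex
combinations of $\{g_{s_i}\}_{i\ge n}$ that converge to $g$ in $L^p(\mu)$
as $n\to\infty$, and hence almost everywhere along a subsequence. They
are Haj\l asz gradients of the corresponding convex combinations of
$\{f_{s_i}\}_{i\ge n}$, which converge to $f$ almost everywhere. Passing
to the limit in \eqref{eq:Hajlasz}, we see that $g$ is a Haj\l asz
gradient of $f$. Hence $\mathcal E_p(f;X)\lesssim K$, and
Theorem~\ref{thm:liminf} is proved.
\end{proof}

\end{document}
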